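\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Wronski Systems of Arbitrary Posets]{Lower Bounds for Real Solutions to\\ Wronski Systems of Arbitrary Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soprunova and Sottile proved that the sign-imbalance of a poset is a lower bound for the number of real solutions to the Wronski systems of its order and chain polytopes, provided that all maximal chains have the same parity. We decide whether this proviso can be removed. For chain polytopes the bound holds for every finite poset. For order polytopes it is false in general, but it holds when the Hasse diagram is bipartite and either the poset has odd size or one coefficient is positive. Neither condition can be omitted. We also find sign-balanced posets whose Wronski systems always have many real solutions.
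\end{abstract}

\maketitle

\section*{Introduction}

A system of real polynomial equations may have no real solutions at all, so it is of interest to find families of systems in which real solutions are forced. Soprunova and Sottile~\cite{SS06} found such families among the \emph{Wronski systems} of the order polytope $O(P)$ and the chain polytope $C(P)$ of a finite poset $P$. Suppose that $P$ is \emph{ranked mod $2$}, meaning that all its maximal chains have the same parity. Their Theorems 4.3 and 5.7 then give at least $\sigma(P)$ real solutions, where the \emph{sign-imbalance} $\sigma(P)$ is the absolute value of the signed count of linear extensions of $P$.

This bound is a topological degree, and the parity hypothesis serves to orient a spherical toric variety. The same authors later proved that for $O(P)$ this variety is orientable \emph{only} when $P$ is ranked mod 2~\cite[\S3]{SS13}, so that their projection has no degree for any other poset. The work of Joswig and Witte~\cite{JW}, Joswig and Ziegler~\cite{JZ}, and Casabella, Joswig, and Mohr~\cite{CJM} on Wronski systems retains the orientability hypothesis. However, the bound is true and sharp for all disjoint unions of chains with constant weights~\cite[\S7]{SS06}. This raises two questions. Does the bound hold for every poset? Is it always optimal?

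We answer both. Section 1 fixes notation. In Section 2 we show that orientability may be ignored along any facet that misses a color, at the price of fixing the sign of one coefficient. The resulting degree is defined over an orthant rather than a sphere. This has precedents. Eremenko and Gabrielov~\cite{EG} computed the degree of the Wronski map of a Grassmannian on an affine chart, Theorem 6.4 of~\cite{SS06} does so for certain varieties attached to distributive lattices, and Levinson and Purbhoo~\cite{LP} compute degrees chamber by chamber for Schubert cells.

In Section 3 we deduce that \emph{the bound $\sigma(P)$ holds for the chain polytope of every finite poset} (Theorem~\ref{T:chain}). For the order polytope we prove it when the Hasse diagram is bipartite and either $|P|$ is odd or the last coefficient is positive (Theorem~\ref{T:order}). In Section 4 we show that \emph{the bound is false for general order polytopes}, and that both of these conditions are needed (Theorem~\ref{T:false}). The examples have $\sigma(P)=2$ and no real solutions.

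Section 5 concerns optimality. Eliminating two variables leads to a second degree, which may be large when $\sigma(P)=0$ (Theorem~\ref{T:better}). This improves the bound of~\cite{SS06} for some chain polytopes of ranked posets. It also gives sign-balanced posets with $2k+2$ elements, for every even $k$, for whose order polytopes the least number of real solutions is exactly $\binom{k}{k/2}$. For Grassmannians, Hein, Sottile, and Zelenko~\cite{HSZ} had shown that a degree bound need not be sharp, using a congruence that comes from a symmetry. Our argument needs no symmetry of the weights.

\section{Wronski systems}

Let $\Delta\subset\R^n$ be an $n$-dimensional lattice polytope of normalized volume $V(\Delta)$. Set $\calA:=\Delta\cap\Z^n$, and write $\hat\nu:=(1,\nu)\in\Z^{n+1}$ for $\nu\in\calA$. Suppose that $\omega\colon\calA\to\Z$ induces, through its lower hull, a triangulation $\Delta_\omega$ that is unimodular and \emph{balanced}. This means that some coloring $\kappa\colon\calA\to\{0,\dotsc,n\}$ is bijective on the vertices of each $n$-simplex $\tau$. If $\nu_i$ is the vertex of $\tau$ of color $i$, put
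\[
  \sgn(\tau)\ :=\ \det(\hat\nu_0,\dotsc,\hat\nu_n)\ =\ \pm1 .
\]
Adjacent simplices have opposite signs, so $|\sum_\tau\sgn(\tau)|$ is the \emph{signature} $\sigma(\Delta_\omega)$ of~\cite{SS06}.

Fix positive \emph{weights} $\alpha_\nu$ and set
\[
  F_i(t)\ :=\ \sum_{\kappa(\nu)=i}\alpha_\nu t^\nu\qquad (i=0,\dotsc,n).
\]
A \emph{Wronski system} consists of $n$ independent real linear combinations of $F_0,\dotsc,F_n$. (In~\cite[\S3]{SS06} the weights of one color may also be all negative. Such a sign can be moved into the coefficients.) If $b=(b_0,\dotsc,b_n)$ spans the kernel of the coefficient matrix, the system says that $(F_0(t),\dotsc,F_n(t))$ is a multiple of $b$. Solutions are taken in the torus unless we say otherwise.

By Kushnirenko's Theorem~\cite{Ko} there are at most $V(\Delta)$ isolated complex solutions, and when there are that many there are no other solutions. As in~\cite{SS06}, the system is \emph{generic} if it has $V(\Delta)$ simple solutions. By the implicit function theorem, a small change of $b$ preserves both genericity and the number of real solutions. \emph{A lower bound for generic systems therefore need only be proved for a dense set of $b$.}

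Let $Z\subset\R^\calA$ be the set of real points of the affine cone over the projective toric variety of $\Delta$. It contains $T:=(\R^\times)^{n+1}$, embedded by $\hat t=(t_0,t)\mapsto(\hat t^{\,\hat\nu}\mid\nu\in\calA)$. For $s>0$ define $\pi_s\colon Z\to\R^{n+1}$ by
\[
  \pi_s(x)_i\ :=\ \sum_{\kappa(\nu)=i}s^{\omega(\nu)}\alpha_\nu x_\nu .
\]
The assumption in~\cite[Theorem 3.5]{SS06} that the toric degeneration avoids the center of projection reads
\begin{equation}\label{E:center}
  \pi_s^{-1}(0)\ =\ \{0\}\qquad\text{for }0<s\le1 .
\end{equation}
When it holds, the real solutions of the Wronski system correspond to the points of $\pi_1^{-1}(b)\cap T$.

\section{The degree over an orthant}

Write the inequality of a facet $G$ of $\Delta$ as $\langle q_G,\hat\nu\rangle\ge0$, with $q_G\in\Z^{n+1}$ primitive. Say that $G$ \emph{misses} the color $i$ if it has no lattice point of that color. Given $v\in\Z^{n+1}$ and an $n$-simplex $\tau$ with vertices $\nu_0,\dotsc,\nu_n$ listed by color, define integers $d_i(\tau)$ by $v=\sum_i d_i(\tau)\hat\nu_i$.

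\begin{thm}\label{T:degree}
Assume~\eqref{E:center}. Let $v\in\Z^{n+1}$ and $B\subset\{0,\dotsc,n\}$ be such that every facet $G$ with $\langle q_G,v\rangle$ even misses a color in $B$. Let $\epsilon\in\{\pm1\}^B$. Then a generic Wronski system with $\epsilon_ib_i>0$ for all $i\in B$ has at least
\[
  \Bigl|\,\sum_\tau\sgn(\tau)\prod_{i\in B}\epsilon_i^{\,d_i(\tau)}\Bigr|
\]
real solutions. In particular, it has at least $\sigma(\Delta_\omega)$ real solutions if $b_i>0$ for all $i\in B$.
\end{thm}

For $B=\emptyset$ the hypothesis on $v$ is the orientability criterion of~\cite[\S2]{SS13}, and we recover the bound of~\cite{SS06,SS13} for unimodular triangulations.

\begin{proof}
We first orient part of $Z$. Since $\Delta_\omega$ is unimodular, the $\hat\nu$ generate the semigroup of lattice points in the cone over $\Delta$. Thus $Z$ is the set of real points of a normal affine toric variety~\cite{Fu}. It is the union of the origin and strata $Z_G\simeq(\R^\times)^{\dim G+1}$, one for each face $G$, where $x_\nu\ne0$ on $Z_G$ exactly when $\nu\in G$. Orient $T=Z_\Delta$ by the form
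\[
  \hat t^{\,v}\,\frac{dt_0}{t_0}\wedge\dotsb\wedge\frac{dt_n}{t_n}.
\]
If $G$ is a facet, then $T\cup Z_G$ is open in $Z$, and monomial coordinates $z_0,\dotsc,z_n$ identify it with $\R\times(\R^\times)^n$. In these coordinates the form is $\pm z_0^{\langle q_G,v\rangle-1}dz_0\wedge\dotsb\wedge dz_n$ times a monomial in $z_1,\dotsc,z_n$. So the orientation extends across $Z_G$ when $\langle q_G,v\rangle$ is odd. Let $M$ be the union of $T$ with these strata. It is an oriented manifold and is open in $Z$.

Next we define the degree. As $Z$ is a closed cone, \eqref{E:center} remains true for $s$ in an open interval $S\supset(0,1]$, and the map $\pi(x,s):=(\pi_s(x),s)$ from $Z\times S$ to $\R^{n+1}\times S$ is proper. Let $\Omega:=\{b\mid\epsilon_ib_i>0\text{ for }i\in B\}$, and let $E$ be the intersection of $\Omega\times S$ with the image of $(Z\setminus M)\times S$. A facet stratum that is not in $M$ maps into a hyperplane $b_i=0$ with $i\in B$, and so contributes nothing to $E$. The other strata of $Z\setminus M$ have dimension at most $n-1$. Hence $E$ is a closed semialgebraic subset of codimension at least two in $\Omega\times S$, and its complement is connected. Over this complement $\pi$ is a proper map of oriented manifolds, so it has a degree.

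For each fixed $s$, a dense set of $b\in\Omega$ are regular values of $\pi_s|_M$ whose preimages in $Z$ all lie in $T$. For these $b$ the degree of $\pi$ equals
\[
  \sum_{\hat t\in\pi_s^{-1}(b)}\sgn\Bigl(\hat t^{\,v}\det\bigl(t_j\,\partial(\pi_s)_i/\partial t_j\bigr)\Bigr).
\]
Taking $s=1$ shows that its absolute value bounds the number of real solutions from below.

We compute the degree for small $s$, by the degeneration used in~\cite{Stu,SS06}. Put $\epsilon_i:=1$ for $i\notin B$. For each $\tau$ there is $\ell\in\Z^{n+1}$ such that $\omega(\nu)\ge\langle\ell,\hat\nu\rangle$ on $\calA$, with equality exactly at the vertices $\nu_i$ of $\tau$. Replace each $t_j$ by $s^{-\ell_j}t_j$. As $s\to0$ the equation $\pi_s(\hat t\,)=\epsilon$ tends to
\[
  \alpha_{\nu_i}\hat t^{\,\hat\nu_i}\ =\ \epsilon_i\qquad(i=0,\dotsc,n).
\]
This has a unique solution, which is real and simple. There the determinant is $\sgn(\tau)\prod_i\epsilon_i$, and $\hat t^{\,v}$ has sign $\prod_i\epsilon_i^{d_i(\tau)}$. The solution persists, with these signs, for small $s$ and $b$ near $\epsilon$. Different simplices give different solutions, as their vectors $\ell$ differ. There are $V(\Delta)$ simplices, so by Kushnirenko's Theorem we have found all solutions. Summing their signs completes the proof.
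\end{proof}

\section{Chain and order polytopes of arbitrary posets}

Let $P$ be a poset with $n$ elements. By an \emph{ideal} we mean a lower order ideal. (Upper ideals are used in~\cite{SS06}; passing to the dual poset translates between the conventions.) A linear extension is a listing $\lambda=(\lambda_1,\dotsc,\lambda_n)$ of $P$ compatible with the order, and $\sgn(\lambda)$ is its sign relative to a fixed listing. Write $e(P)$ for the number of linear extensions, and $\sigma(P):=|\sum_\lambda\sgn(\lambda)|$.

The lattice points $\nu_J$ of both polytopes are indexed by the ideals $J$. For $O(P)$, the point $\nu_J$ is the characteristic vector of $J$. For $C(P)$, it is the characteristic vector of the set $\max J$ of maximal elements of $J$. Both polytopes have normalized volume $e(P)$~\cite{St86}. The color of $\nu_J$ is $|J|$. Since $F_0$ is constant, we may take $\alpha_\emptyset=b_0=1$, and a Wronski system becomes
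\begin{equation}\label{E:system}
  F_k(t)\ =\ \sum_{|J|=k}\alpha_J\,t^{\nu_J}\ =\ b_k\qquad(k=1,\dotsc,n).
\end{equation}

\begin{thm}\label{T:chain}
For every finite poset $P$ and all positive weights, a generic Wronski system for the chain polytope $C(P)$ has at least $\sigma(P)$ real solutions.
\end{thm}

A \emph{parity function} on $P$ is a map $\rho\colon P\to\{0,1\}$ with $\rho(a)\ne\rho(a')$ whenever $a'$ covers $a$. One exists exactly when the Hasse diagram is bipartite.

\begin{thm}\label{T:order}
Let $P$ have a parity function $\rho$. For all positive weights, a generic Wronski system~\eqref{E:system} for the order polytope $O(P)$ has at least $\sigma(P)$ real solutions in each of the following cases.
\begin{enumerate}
\item[(i)] $b_n>0$.
\item[(ii)] $n$ is odd.
\item[(iii)] $\rho$ is constant on the maximal elements, or on the minimal elements.
\end{enumerate}
If $b_n<0$, it has at least $|\sum_\lambda\sgn(\lambda)(-1)^{\rho(\lambda_n)}|$ real solutions.
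\end{thm}

A poset is ranked mod 2 exactly when some parity function is constant on the maximal elements \emph{and} on the minimal elements. The posets in (iii) are the consistent posets of Stanley~\cite{St05} and their duals, and this case is close to~\cite[Theorem 6.4]{SS06}. Cases (i) and (ii) apply, for example, to all skew Young diagrams and to all posets whose Hasse diagram is a forest.

Two lemmas put us in the setting of Theorem~\ref{T:degree}. They are essentially in~\cite[\S\S4--5]{SS06}, and we prove them for both polytopes at once. For a linear extension $\lambda$, let $J_k:=\{\lambda_1,\dotsc,\lambda_k\}$ and let $\tau_\lambda$ be the convex hull of $\nu_{J_0},\dotsc,\nu_{J_n}$.

\begin{lemma}\label{L:triangulation}
For a large integer $L$, the function $\omega(\nu_J):=1-L^{|J|}$ induces a unimodular balanced triangulation with simplices $\tau_\lambda$, and $\sgn(\tau_\lambda)=\sgn(\lambda)$.
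\end{lemma}

\begin{proof}
The vector $\nu_{J_k}$ is the unit vector $e_{\lambda_k}$ plus a sum of some $e_{\lambda_i}$ with $i<k$. So $\tau_\lambda$ is unimodular with sign $\sgn(\lambda)$. Let $\ell$ be the linear function that agrees with $\omega$ at its vertices. By induction, $\ell(e_{\lambda_k})=-L^k+O(L^{k-1})$. If $\lambda_j$ is the last element of an ideal $J$, then $\lambda_j\in\max J$, and so $\ell(\nu_J)=-L^j+O(L^{j-1})$. Unless $J=J_j$ we have $|J|<j$, whence $\ell(\nu_J)<\omega(\nu_J)$. Thus each $\tau_\lambda$ is a cell of the subdivision. Their volumes sum to $e(P)$, so there are no other cells.
\end{proof}

\begin{lemma}\label{L:center}
The linear forms $\sum_{|J|=k}\alpha_Jx_J$, for $k=0,\dotsc,n$, have no common zero on the complex projective toric variety of $O(P)$ or of $C(P)$.
\end{lemma}

\begin{proof}
For ideals $J$ and $K$ we have $\nu_J+\nu_K=\nu_{J\cup K}+\nu_{K'}$ for an ideal $K'\subset J\cap K$. For $O(P)$, take $K'=J\cap K$. For $C(P)$, the vector $\nu_J+\nu_K-\nu_{J\cup K}$ is the characteristic vector of a subset of $\max(J\cap K)$, and we take the ideal that this subset generates. Thus $x_Jx_K=x_{J\cup K}x_{K'}$ on the variety. Suppose that the forms vanish at $x$, and that $x_{K'}=0$ whenever $|K'|<k$. By these relations at most one $x_J$ with $|J|=k$ is nonzero, and then the $k$th form shows that none is. By induction, $x=0$.
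\end{proof}

As $\omega$ depends only on the color, Lemma~\ref{L:center} gives~\eqref{E:center}. It also shows that these forms define a finite map of degree $e(P)$ from the toric variety to $\mathbb P^n$. Hence, for fixed weights, generic $b$ are dense, and the monomials $t^{\nu_J}$ stay bounded on the complex solutions of~\eqref{E:system} in $\C^P$ when $b$ stays bounded.

\begin{proof}[Proof of Theorem~\ref{T:chain}]
The polytope $C(P)$ lies in the nonnegative orthant and contains $0$ and every unit vector. So its facets through the origin are $y_a=0$ for $a\in P$. With $v=(0,1,\dotsc,1)$, each of them has $\langle q_G,v\rangle=1$. Every other facet misses the color $0$. Since $b_0=1$, Theorem~\ref{T:degree} applies with $B=\{0\}$ and $\epsilon_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:order}]
Take $v=(v_0,\rho)$ with $v_0\in\{0,1\}$. The facets of $O(P)$ are of three kinds~\cite{St86}.
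\begin{itemize}
\item $y_a=y_{a'}$, where $a'$ covers $a$. Here $\langle q_G,v\rangle=\rho(a)-\rho(a')$ is odd.
\item $y_a=0$, where $a$ is maximal. Here $\langle q_G,v\rangle=\rho(a)$, and $G$ misses the color $n$.
\item $y_a=1$, where $a$ is minimal. Here $\langle q_G,v\rangle=v_0-\rho(a)$, and $G$ misses the color $0$.
\end{itemize}
Theorem~\ref{T:degree} therefore applies with $B=\{0,n\}$. This gives (i), and also the final statement, because $d_n(\tau_\lambda)=\rho(\lambda_n)$. A generic system has $b_n\ne0$, and the substitution $t\mapsto-t$ multiplies $b_k$ by $(-1)^k$. So (ii) follows from (i).

If $\rho$ is constant on the maximal elements, we may assume that it equals 1 there, and take $B=\{0\}$. If it is constant on the minimal elements, choose $v_0$ so that facets of the third kind have $\langle q_G,v\rangle$ odd. Then take $B=\{n\}$, replacing the vector $(b_0,\dotsc,b_n)$ by its negative if $b_n<0$.
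\end{proof}

\begin{rem}\label{R:separating}
Call a cover $a<a'$ \emph{separating} if every element of $P$ is $\ge a$ or $\le a'$. Let $k+1$ be the number of elements $\le a'$. Every ideal of size $k$ then contains $a$ and not $a'$, so the facet $y_a=y_{a'}$ misses the color $k$. Taking $B=\{0,\dotsc,n\}$, we find that the bound $\sigma(P)$ holds for $b_1,\dotsc,b_n>0$ whenever the non-separating covers form a bipartite graph. This includes every poset of width two, since a cover that joins its two chains is separating.
\end{rem}

\section{Order polytopes with no real solutions}

Let $R$ be the poset on six elements generated by
\[
  c_1<c_2<c_3<c_4,\qquad a_1<a_2,\qquad c_2<a_2 .
\]
We enlarge it in two ways. In both, $m$ is a new element incomparable to all of $R$.
\begin{itemize}
\item $P_9:=R\cup\{m,r,h\}$, where $r$ and $h$ lie above all of $R$, and $m<h$.
\item $P_{10}:=R\cup\{m,g,r,h\}$, where $a_1,c_4<g<r,h$, and $m<h$.
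\end{itemize}
The Hasse diagram of $P_9$ contains the odd cycle $c_2\,a_2\,r\,c_4\,c_3$. That of $P_{10}$ is bipartite, with classes $\{c_1,c_3,a_2,g,m\}$ and $\{c_2,c_4,a_1,r,h\}$.

\begin{thm}\label{T:false}
We have $\sigma(P_9)=\sigma(P_{10})=2$. For suitable positive weights,
\begin{enumerate}
\item[(i)] $O(P_9)$ has a generic Wronski system with $b_1,\dotsc,b_9>0$ and no real solutions;
\item[(ii)] $O(P_{10})$ has a generic Wronski system with no real solutions.
\end{enumerate}
\end{thm}

Thus bipartiteness cannot be dropped from cases (i) and (ii) of Theorem~\ref{T:order}, and it is not sufficient by itself.

Two lemmas lead to the proof. The first shows that large values of the last $b_k$ force $t_m$ to be near 1. The second shows that the first few equations are then incompatible with the rest. We write $t^J:=\prod_{a\in J}t_a$.

Fix a poset $P$ and weights. Consider a sequence of real solutions $t$ to systems~\eqref{E:system} for $O(P)$, and a sequence of positive log-concave vectors $(\beta_0,\dotsc,\beta_n)$ with $\beta_0=1$ and all $b_k/\beta_k$ bounded. Call $k\ge1$ a \emph{break} if $k=n$ or $\beta_{k-1}\beta_{k+1}/\beta_k^2\to0$.

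\begin{lemma}\label{L:break}
Along a subsequence, every $t^J/\beta_{|J|}$ has a finite limit $\xi_J$, and the following hold.
\begin{enumerate}
\item[(i)] If $k$ is a break and $b_k/\beta_k\to\pm1$, then exactly one ideal $J_k$ of size $k$ has $\xi_{J_k}\ne0$, and $\xi_K=0$ for each ideal $K$ incomparable to $J_k$.
\item[(ii)] Suppose that $k$ and $k+2$ are breaks and that $\beta_{k+1}^2=\beta_k\beta_{k+2}$. Suppose that for $j=k,k+1,k+2$ the ratios $b_j/\beta_j$ have a common limit $\varepsilon=\pm1$ and all ideals of size $j$ have weight $1$. Then $J_{k+2}\setminus J_k$ is a chain $a<a'$, and $t_a\beta_k/\beta_{k+1}\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_J:=t^J/\beta_{|J|}$. Then
\begin{equation}\label{E:hibi}
  x_Jx_K\ =\ \frac{\beta_{|J\cap K|}\,\beta_{|J\cup K|}}{\beta_{|J|}\,\beta_{|K|}}\;x_{J\cap K}\,x_{J\cup K},
\end{equation}
and the fraction is at most 1 by log-concavity. Suppose that $x$ is unbounded. A limit point $x^*$ of $x/\|x\|$ along a subsequence with $\|x\|\to\infty$ satisfies $\sum_{|J|=k}\alpha_Jx^*_J=0$ for all $k\ge0$, and $|x^*_Jx^*_K|\le|x^*_{J\cap K}x^*_{J\cup K}|$. The induction in Lemma~\ref{L:center} gives $x^*=0$, which is absurd. So $x$ is bounded and we may pass to a limit $\xi$.

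If $|J|=k$ is a break and $K$ is incomparable to $J$, then the fraction in~\eqref{E:hibi} is at most $\beta_{k-1}\beta_{k+1}/\beta_k^2$, so $\xi_J\xi_K=0$. This proves (i).

In (ii) we get $J_k\subset J_{k+2}$ and $\xi_{J_k}=\xi_{J_{k+2}}=\varepsilon$. Among the ideals of size $k+1$, only those between $J_k$ and $J_{k+2}$ can have $\xi_K\ne0$. If there were two such ideals $K$ and $K'$, then $\xi_K+\xi_{K'}=\varepsilon$, and $\xi_K\xi_{K'}=1$ by~\eqref{E:hibi}. No real numbers satisfy this. So there is only one, $K=J_k\cup\{a\}$, and $\xi_K=\varepsilon=\xi_{J_k}$.
\end{proof}

We now choose the weights on $P_9$ and $P_{10}$, depending on a parameter $0<\eta\le1$. The ideal $\{c_1,m\}$ has weight $11$. If $J$ is an ideal of $R$, then $J\cup\{m\}$ has weight $\eta$ when $|J|=4$ and weight $1/\eta$ when $|J|=5$. All other weights are 1. Set
\[
  \mu:=t_m,\qquad u:=t_{a_1},\qquad w:=t_{a_1}t_{a_2},\qquad y_j:=t_{c_1}\dotsb t_{c_j}.
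\]
The sums $G_k$ of the monomials of the $k$-element ideals of $R$ are
\begin{align*}
  G_1&=y_1+u, & G_2&=y_2+uy_1, & G_3&=y_3+uy_2,\\
  G_4&=y_4+uy_3+wy_2, & G_5&=uy_4+wy_3, & G_6&=wy_4 .
\end{align*}
In either poset, an ideal with at most five elements lies in $R\cup\{m\}$. Hence
\begin{gather*}
  F_1=G_1+\mu,\qquad F_2=G_2+\mu G_1+10\mu y_1,\qquad F_3=G_3+\mu G_2,\\
  F_4=G_4+\mu G_3,\qquad F_5=G_5+\eta\mu G_4 .
\end{gather*}

\begin{lemma}\label{L:core}
There are constants $0<\delta<1/2$ and $C>0$, independent of $\eta$, with the following property. If $t$ is real and $(\mu,F_1,\dotsc,F_5)$ is within $\delta$ of $(1,11,105,11,1,1)$, then
\[
  G_6\ \ge\ u^2-C\qquad\text{and}\qquad |G_4|\ \le\ C(1+|u|).
\]
\end{lemma}

\begin{proof}
Regard $\mu,F_1,\dotsc,F_5$ as parameters and solve for $G_1,y_1,G_2,\dotsc,G_5$ in turn. Each is a polynomial of degree at most one in $u$ with bounded coefficients. This gives the second inequality. It follows that $y_2$, $y_3$, and $A:=y_3-uy_2$ are polynomials in $u$ with leading terms $u^2$, $-u^3$, and $-2u^3$, whose coefficients depend continuously on $\mu,F_1,F_2,F_3$. At the central values we find $y_1=10-u$, $G_2=10u-5$, $G_3=16-10u$, and
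\[
  y_2=u^2-5,\qquad y_3=16-5u-u^3,\qquad A=16-2u^3 .
\]
The key point is that $y_2$ is negative at the only real root $u=2$ of $A$.

Put $q:=G_4-uy_3$, a polynomial with leading term $u^4$. From $y_4+wy_2=q$ and $uy_4+wy_3=G_5$ we obtain
\[
  A\,w\ =\ G_5-uq,\qquad A\,y_4\ =\ qy_3-y_2G_5 .
\]
As $|u|\to\infty$ these give $w\sim u^2/2$ and $y_4\sim u^4/2$, uniformly in the parameters. So $G_6\ge u^2$ for $|u|$ larger than some $u_0$.

Take $\delta$ so small that $y_2\le-1/2$ when $|u-2|\le1/10$, and that $A$ is bounded away from zero on the rest of $[-u_0,u_0]$. On the latter set $w$ and $y_4$ are bounded. On the former,
\[
  G_6\ =\ w(q-wy_2)\ \ge\ qw+w^2/2\ \ge\ -q^2/2 ,
\]
and $q$ is bounded.
\end{proof}

For a poset of even size, a \emph{domino tableau} is a linear extension with $\lambda_{2i-1}<\lambda_{2i}$ for all $i$. Swapping the first incomparable pair $\lambda_{2i-1},\lambda_{2i}$ is a sign-reversing involution on the other linear extensions. So the sign-imbalance is the absolute value of the signed count of domino tableaux; see~\cite{St05}.

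\begin{proof}[Proof of Theorem~\ref{T:false}]
The domino tableaux of $R$ are $c_1c_2\,c_3c_4\,a_1a_2$ and $c_1c_2\,a_1a_2\,c_3c_4$. They have the same sign, so $\sigma(R)=2$. In both $P_9$ and $P_{10}$, the only two-element chain whose complement is an ideal is $m<h$. In $P_{10}\setminus\{m,h\}$ the only such chain is $g<r$. Hence a domino tableau of $P_{10}$ is one of $R$ followed by $g,r,m,h$. For $P_9$, swapping the last two entries cancels all linear extensions except those ending in $r,m,h$. Thus both posets have sign-imbalance 2.

(i) In $P_9$ every ideal of size six lies in $R\cup\{m\}$, so
\[
  F_6\ =\ G_6+\mu G_5/\eta\ =\ G_6-\mu^2G_4+\mu F_5/\eta .
\]
Under the hypothesis of Lemma~\ref{L:core} this is at least $1/(4\eta)-C'$, where $C'$ does not depend on $\eta$. Fix $\eta$ so that $1/(4\eta)-C'>2$. For each integer $s\ge2$ choose a generic $b$ within $1/s$ of
\[
  (b_1,\dotsc,b_9)\ =\ (11,\ 105,\ 11,\ 1,\ 1,\ 1,\ s^7,\ s^7,\ s^7).
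\]
Suppose that infinitely many of these systems have a real solution. Apply Lemma~\ref{L:break} with $\beta_k=s^{\min(k,7)}$, whose breaks are 7 and 9. The chain $P_9\setminus J_7$ must be $m<h$, so $\mu\to1$ along a subsequence. Then $F_6>2$ for large $s$, although $b_6\to1$. This is a contradiction.

(ii) Take $\eta=1$, and choose a generic $b$ within $1/s$ of
\[
  (b_1,\dotsc,b_{10})\ =\ (11,\ 105,\ 11,\ 1,\ 1,\ -s^{12},\ -s^{13},\ -s^{14},\ -s^{14},\ -s^{14}).
\]
Again suppose that there are real solutions for infinitely many $s$. Apply Lemma~\ref{L:break} with $\beta_k=s^{2k}$ for $k\le6$, $\beta_7=s^{13}$, and $\beta_8=\beta_9=\beta_{10}=s^{14}$. The breaks are 6, 8, and 10. The chains $P_{10}\setminus J_8$ and $J_8\setminus J_6$ must be $m<h$ and $g<r$. Hence $\mu\to1$ and $J_6=R$, so that $G_6/s^{12}\to-1$. This contradicts the bound $G_6\ge-C$ of Lemma~\ref{L:core}.
\end{proof}

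\begin{cor}
For every $k$ there is a poset with $2k+9$ elements and sign-imbalance $2\cdot k!$ whose order polytope has a generic Wronski system with no real solutions.
\end{cor}

\begin{proof}
Place $k$ incomparable two-element chains above all of $P_9$. This multiplies the sign-imbalance by $k!$, and the first nine equations are those of $P_9$.
\end{proof}

\section{Bounds beyond the sign-imbalance}

Let $I$ be a poset with $p$ elements and with two distinguished maximal elements $m_1\ne m_2$. Let $\sigma_i$ be the sum of the signs of the linear extensions of $I$ that end in $m_i$. Form $P:=I\cup\{z_1,z_2\}$ by adding two maximal elements, where $z_i$ lies above exactly the elements of $I\setminus\{m_i\}$.

\begin{thm}\label{T:better}
We have $\sigma(P)=|\sigma_1-\sigma_2|$. For all positive weights, a generic Wronski system for $C(P)$ has at least $|\sigma_1+\sigma_2|$ real solutions. The same holds for $O(P)$ if $I$ is the disjoint union of two chains of equal length.
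\end{thm}

With Theorem~\ref{T:chain}, this gives $|\sigma_1|+|\sigma_2|$ real solutions for $C(P)$.

\begin{proof}
The linear extensions of $P$ whose last two entries are $z_1$ and $z_2$ cancel in pairs. The others end in $z_1,m_1,z_2$ or in $z_2,m_2,z_1$. These endings are, respectively, an odd permutation of $m_1,z_1,z_2$ and an even permutation of $m_2,z_1,z_2$. This gives $\sigma(P)$.

Consider $C(P)$. The first $p-1$ equations are those of $C(I)$. Write them as $\Phi=b'$, with $\Phi\colon\R^I\to\R^{p-1}$. After absorbing the weights, the last three equations become
\begin{equation}\label{E:top}
  Y+U_1\zeta_1+U_2\zeta_2=\gamma_0,\qquad X_1\zeta_1+X_2\zeta_2=\gamma_1,\qquad \zeta_1\zeta_2=\gamma_2 .
\end{equation}
Here $U_1=U_2=1$, and $\zeta_i$, $X_i$, $Y$, $\gamma_j$ are positive multiples of $t_{z_i}$, $t_{m_i}$, $\prod_{a\in\max I}t_a$, $b_{p+j}$.

For $O(P)$, let the chains have $k$ elements. Let $x_i$ and $y_i$ be the products of the variables of their first $i$ elements, with $x_0=y_0=1$. In the coordinates $x_i,y_i$ the first $p-1$ equations are again those of $C(I)$. The last three are~\eqref{E:top}, where now $U_1=x_{k-1}$, $U_2=y_{k-1}$, and $\zeta_1$, $\zeta_2$, $X_1$, $X_2$, $Y$ are positive multiples of $y_kt_{z_1}$, $x_kt_{z_2}$, $x_k$, $y_k$, $x_ky_k$.

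Put $S:=\gamma_0-Y$ and $D:=X_1U_2-X_2U_1$. Where $D\ne0$, the first two equations of~\eqref{E:top} determine $\zeta_1$ and $\zeta_2$, and the third becomes $H=0$, where
\[
  H\ :=\ (SX_1-\gamma_1U_1)(SX_2-\gamma_1U_2)+\gamma_2D^2 .
\]

We claim that the zeros of $(\Phi-b',H)\colon\R^I\to\R^p$ stay bounded when $(b',\gamma)$ stays bounded. For $C(P)$, every zero extends to a complex solution of~\eqref{E:top}. Indeed, if $D=0$ then $SX_1=\gamma_1$, and we take $\zeta_1,\zeta_2$ with sum $S$ and product $\gamma_2$. The claim then follows from Lemma~\ref{L:center}, as each $t_a$ is one of the monomials $t^{\nu_J}$. For $O(P)$, give $x_i$ and $y_i$ degree $i$. The components of $\Phi$ are homogeneous, and the part of $H$ of top degree is $Y^2X_1X_2$, a positive multiple of $Y^3$. By Lemma~\ref{L:center} for $C(I)$ these forms vanish together only at the origin, and the claim follows.

Therefore the Brouwer degree $d$ of $(\Phi-b',H)$ at $0$, taken on a large ball, does not depend on $(b',\gamma)$. To compute it, take $\gamma=0$, so that $H=Y^2X_1X_2$. A zero then lies on a hyperplane $t_a=0$ with $a\in\max I$, where $\Phi=b'$ is a Wronski system for $C(I\setminus\{a\})$. Take $b'$ to be a general small perturbation of $(s^{L^j-1})_{j=1}^{p-1}$, with $L$ as in Lemma~\ref{L:triangulation} and $s$ small. By the last step in the proof of Theorem~\ref{T:degree}, the zeros on $t_a=0$ correspond to the linear extensions $\lambda$ of $I$ that end in $a$. At such a zero all other coordinates are positive, and the Jacobian of $(\Phi,t_a)$ has sign $\sgn(\lambda)$. Nearby, $H$ is a positive function times $t_a^3$ if $a\in\{m_1,m_2\}$, and times $t_a^2$ otherwise. The local degree is accordingly $\sgn(\lambda)$ or $0$. Thus $d=\sigma_1+\sigma_2$.

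Now let $(b',\gamma)$ be general. Then $\Phi=b'$ is a smooth real curve. It meets $D=0$ in finitely many points, at which $U_1U_2\ne0$. At these points $H$ has degree two in $\gamma_1$, so it does not vanish there. Hence each zero of $H$ on the curve gives a real solution of the Wronski system, and this lies in the torus because $b$ is general. An isolated zero of a function on a smooth curve has local degree $0$ or $\pm1$. So there are at least $|d|$ real solutions.
\end{proof}

\begin{ex}\label{Ex:ranked}
Let $I$ be the fence $m_1>a_1<m_0>a_2<m_2$. Its reflection is an even permutation, so $\sigma_1=\sigma_2$. These are odd, as $I\setminus\{m_1\}$ has five linear extensions. Here $P$ is the product of two three-element chains with its least and greatest elements removed. It is ranked and sign-balanced, and every generic Wronski system for $C(P)$ has at least two real solutions. Placing $k$ incomparable two-element chains below all of $I$ multiplies each $\sigma_i$ by $\pm k!$. We obtain ranked posets for which~\cite[Theorem 5.7]{SS06} gives the bound $0$, while there are always at least $2\cdot k!$ real solutions.
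\end{ex}

To show that a bound is attained, we use a toric analog of the degenerations to domino tableaux in~\cite{LP}.

\begin{prop}\label{P:domino}
Let $P$ be any poset of even size $n$. For all positive weights, $O(P)$ has a generic Wronski system with $b_1,\dotsc,b_n>0$ whose number of real solutions equals the number of domino tableaux of $P$.
\end{prop}

\begin{proof}
Let $\phi(k):=\sum_{j=1}^k\lfloor(j-1)/2\rfloor$. Take $b_k=s^{\phi(k)}$ for even $k$ and $b_k=\delta s^{\phi(k)}$ for odd $k$, with $\delta>0$ small. Given a chain of ideals $\emptyset=J_0\subset J_2\subset\dotsb\subset J_n=P$ with $|J_{2i}|=2i$, replace $t_a$ by $s^it_a$ for $a\in J_{2i+2}\setminus J_{2i}$. The exponent of $s$ in $t^J$ is then at least $\phi(|J|)$, with equality exactly when $J_{2i}\subset J\subset J_{2i+2}$ for some $i$.

As $s\to0$ the system splits into one pair of equations for each set $J_{2i+2}\setminus J_{2i}=\{a,a'\}$. One equation fixes a positive value of $t_at_{a'}$. If $a<a'$, the other fixes $t_a$, and there is one solution, which is real. If $a$ and $a'$ are incomparable, the other sets a positive combination of $t_a$ and $t_{a'}$ equal to $\delta$. For small $\delta$ there are then two non-real solutions. All these solutions are simple. Over all chains of ideals they number $e(P)$, so for small $s$ they account for every solution. The real ones correspond to the domino tableaux.
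\end{proof}

\begin{cor}\label{C:exact}
Let $k\ge2$ be even, let $I$ be the disjoint union of two $k$-element chains, and form $P$ as in Theorem~\ref{T:better}. Then $\sigma(P)=0$. For all positive weights, the least number of real solutions of a generic Wronski system for $O(P)$ is $\binom{k}{k/2}$.
\end{cor}

\begin{proof}
Exchanging the two chains is an even permutation of $I$, so $\sigma_1=\sigma_2$ and $\sigma(P)=0$. The poset $I$ has $\binom{k}{k/2}$ domino tableaux, all of the same sign, so $|\sigma_1+\sigma_2|=\binom{k}{k/2}$. Theorem~\ref{T:better} gives the lower bound.

A domino tableau of $P$ ends in $m_1,z_2$ or in $m_2,z_1$. In the first case, the preceding pair consists of $z_1$ and one of the two elements that it covers. The rest is a domino tableau of two chains, of sizes $k-2$ and $k$ or of sizes $k-1$ and $k-1$. There are $\binom{k-1}{k/2}$ of the former and none of the latter. The second case is symmetric. So $P$ has $2\binom{k-1}{k/2}=\binom{k}{k/2}$ domino tableaux, and Proposition~\ref{P:domino} applies.
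\end{proof}

\begin{rem}
Domino tableaux that use the same perfect matching of the Hasse diagram have the same sign. So Proposition~\ref{P:domino} also shows that Theorem~\ref{T:order}(i) is sharp whenever $n$ is even and there is at most one perfect matching, for instance when the Hasse diagram is a forest. The posets of Corollary~\ref{C:exact} are not ranked mod 2, and Example~\ref{Ex:ranked} concerns chain polytopes. We have not determined whether $\sigma(P)$ is attained for the order polytope of every poset that is ranked mod 2.
\end{rem}

\end{document}
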